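\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\textsc{Tree$\times$Tree}}
\newcommand{\DD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On Nearly Optimal Explanations for\\ Tree-Ordered Data in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the explanation problem for tree-ordered arrays. The rows of a matrix are the leaves of one rooted tree and the columns are the leaves of another, so that each pair of nodes determines a rectangle. The task is to write the matrix as a linear combination of as few of these rectangles as possible. Karloff, Korn, Makarychev, and Rabani gave a 2-approximation algorithm and left open whether the problem is APX-hard.

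We give a $(1+\eps)$-approximation algorithm for every fixed $\eps>0$. It is randomized and performs a linear number of arithmetic operations. A deterministic version runs in polynomial time, with an exponent independent of $\eps$. The trees may have any degrees and depths, and the array may have any fixed number of dimensions. Unless P${}={}$NP there is no fully polynomial scheme. We also show that if each entry need only be matched to within a given tolerance, then even a logarithmic approximation is NP-hard.
\end{abstract}

\section{Introduction}
This paper asks how close one can come to the shortest explanation of hierarchical data. Suppose that a utility company tabulates, for each meter and each hour of the year, the change in consumption since the previous year. Meters are grouped into streets and towns, and hours into days and months. The statement ``every meter in this town used three more units in every hour of March'' adds a constant to one rectangle of the table. An \emph{explanation} is a list of such statements whose effects add up to the table exactly, and the shorter it is the more it tells us.

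In the problem \TT, we are given a matrix $A$, a rooted tree $T_1$ whose leaves are the rows, and a rooted tree $T_2$ whose leaves are the columns. An \emph{allowed rectangle} is the product of the set of leaves below a node of $T_1$ and the set of leaves below a node of $T_2$. We seek a smallest set of allowed rectangles, with weights of either sign, such that every entry of $A$ is the total weight of the rectangles containing it. With $d$ trees and a $d$-dimensional array we get the $d$-dimensional problem.

Karloff, Korn, Makarychev, and Rabani~\cite{KKMR} introduced \TT, gave a 2-approximation algorithm, and noted that APX-hardness was not known. To our knowledge the ratio 2 has not been improved since. We prove that \emph{for every fixed $d$ and $\eps>0$, the $d$-dimensional problem can be approximated within $1+\eps$}. On an array with $N$ cells this takes $O(N)$ operations with randomization and $O(N^5)$ without (Theorem~\ref{thm:main}). The ratio is the best possible, since the problem is NP-hard already for $d=2$.

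Here is the idea. At a small cost, one of the trees can be cut into pieces, each consisting of a root with many subtrees of constant size. In a piece, the only global decision is which $(d-1)$-dimensional array to assign to the root. This is a median problem in the metric ``size of the shortest explanation of the difference.'' We solve it for a constant-size random sample of the subtrees, which is an instance with one tree fewer.

In a general metric, the median of a sample can be worse than the true median by a factor close to 2. The heart of the paper is that this does not happen in our metric. Up to a factor $1\pm\eps$, the size of the shortest explanation is a signed weighted count of the subspaces, from a fixed list, that miss the array, and this count involves only bounded cancellation. This property makes sampling work, and sampling in turn establishes the property in the next dimension.

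Our second result concerns the inexact problem, in which each entry need only be matched to within a tolerance $\Delta$. It was left for future work in \cite{KKMR}. We show that it has no constant-factor approximation algorithm unless P${}={}$NP (Theorem~\ref{thm:inexact}).

\section{Related Work}
The closest work is \cite{KKMR}. Its algorithm assigns to each node of one tree the data of a leaf found by a random walk, and then calls the exact 1-dimensional algorithm of Agarwal et al.~\cite{ABGYKS}. We use both the random walks and the reformulation in Lemma~\ref{lem:basic}(a).

That reformulation makes the problem one of finding a Steiner tree of given topology in a metric space. For such problems Wang, Jiang, and Lawler~\cite{WJL} obtained a 2-approximation by lifting leaf labels, and, for bounded degree, an approximation scheme by cutting the tree into layers. Lemma~\ref{lem:cut} is their idea, combined with the walks of \cite{KKMR}. Cutting does not dispose of nodes of large degree.

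When both trees are stars, the task is essentially to violate as few as possible of the equations $x_i+y_j=a_{ij}$. Over $\mathbb{Z}_2$ this is the Gale--Berlekamp game. Karpinski and Schudy~\cite{KS} gave linear-time approximation schemes for it and for dense unique games, and M\'eot et al.~\cite{MMMN} gave a simpler scheme for unique games on complete graphs. These schemes take the alphabet to have constant size, whereas our weights range over an infinite field.

Approximating a median from a uniform sample is a well-studied idea. Carmel and Krauthgamer \cite{CK1,CK2} prove guarantees for it in $\ell_p$ spaces, including ones that are independent of the dimension and start from a statement about Hilbert space. Lemma~\ref{lem:sample} is of the same kind. What we add is a signed, approximate condition that suffices for such a lemma, and a proof that products of trees satisfy it.

The paper \cite{KKMR} also gives a $2.56$-approximation for \textsc{AllRects}, in which every rectangle is allowed. Its 1-dimensional case is the minimum common integer partition problem for two multisets, namely the sizes of the upward and the downward jumps of the sequence. That problem is APX-hard~\cite{CLLJ} and has a $6/5$-approximation~\cite{TL}, which the reduction in \cite{KKMR} turns into ratio $12/5$ for \textsc{AllRects}. We do not improve these bounds.

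\section{A Few Words About Practicality}
The constant hidden in our $O(N)$ bound is a tower of exponentials in $1/\eps$, whose height depends on $d$. The scheme thus determines which ratios are attainable in polynomial time, but it is no practical replacement for the algorithm of \cite{KKMR}. We do not know the best possible dependence on $\eps$. For noisy data one would prefer to solve the inexact problem, and Section~\ref{sec:inexact} shows that no comparable guarantee is available there.

\section{Formal Definitions and Examples}
Inputs are rational, and vector spaces are over $\Q$ unless stated otherwise. Real weights would not help, since a rational linear system with a real solution has a rational one. We write $L(v)$ for the set of leaves below a node $v$, and we count $v$ among its own ancestors. We may assume that each input tree has at least two leaves and that each internal node has at least two children.

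The induction requires slightly more general objects than trees.

\begin{definition}
A \emph{dictionary} $D$ is a finite list of vectors, called \emph{atoms}, that spans a vector space $X$. An \emph{explanation} of $p\in X$ is an expression of $p$ as a linear combination of atoms, and its \emph{size} is the number of terms. The least possible size is denoted by $\|p\|_D$, or just $\|p\|$. The product $D\otimes D'$ has as atoms all vectors $a\otimes a'$ with $a\in D$ and $a'\in D'$.
\end{definition}

Clearly $\|-p\|=\|p\|$ and $\|p+q\|\le\|p\|+\|q\|$. We identify a rooted tree with the dictionary of the indicator vectors of its sets $L(v)$. The optimum of the $d$-dimensional problem is then $OPT(A)=\|A\|_{T_1\otimes\cdots\otimes T_d}$.

Let $\DD(d,b)$ be the class of dictionaries $T_1\otimes\cdots\otimes T_d\otimes E$, where the $T_i$ are trees and $E$ has at most $b$ atoms, with coordinates in $\{0,\pm1\}$. The order of the factors is immaterial. The \emph{number of cells} is the product of the numbers of leaves of $T_1,\dots,T_d$. The $d$-dimensional problem lies in $\DD(d,1)$.

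If $T$ is a tree and $G$ is a dictionary in $X$, then a vector $p$ in the space of $T\otimes G$ is a family of vectors $p_\ell\in X$, one for each leaf $\ell$. We write $\ONE\otimes f$ for the family all of whose members equal $f$.

\begin{lemma}\label{lem:basic}
\emph{(a)} $\|p\|_{T\otimes G}$ is the minimum of $\sum_v\|x_v\|_G$ over all assignments of vectors $x_v\in X$ to the nodes such that, for every leaf $\ell$, the $x_v$ of the ancestors of $\ell$ sum to $p_\ell$.

\emph{(b)} $\|\ONE\otimes f\|_{T\otimes G}=\|f\|_G$.
\end{lemma}
\begin{proof}
For (a), group the terms of an explanation by their node of $T$. For (b), assigning $f$ to the root gives ``$\le$'', and the triangle inequality along one root-to-leaf path gives ``$\ge$''.
\end{proof}

\noindent{\bf Example.} Let $T$ and $G$ be stars with three leaves, and let
\[
A=\left[\begin{smallmatrix}1&1&1\\4&4&4\\1&1&6\end{smallmatrix}\right].
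\]
Assign $(1,1,1)$ to the root of $T$, and $(0,0,0)$, $(3,3,3)$, $(0,0,5)$ to its leaves. Each of the three nonzero vectors is a multiple of an atom of $G$, so $OPT(A)\le3$.

\section{Approximation Scheme for \TT}
We first cut a tree into pieces, then isolate the property needed for sampling, and then show that all products of trees have it. The algorithm comes last. Derandomization and NP-hardness are deferred to the appendix.

\subsection{Cutting a Tree}
Fix an integer $k\ge2$. A \emph{bush} is a tree of depth at most $k$ in which every node other than the root has at most $k$ children. The subtree at a child of the root of a bush has at most $k^k$ nodes. Hence it has one of at most $\tau=4^{k^k}$ \emph{shapes} as an ordered rooted tree.

A \emph{random cutting} of a tree $T$ is defined as follows. Choose $r\in\{0,\dots,k-1\}$ uniformly. Let $U$ consist of the root and of every internal node that has depth $\equiv r\pmod k$ or has more than $k$ children. For $u\in U$, the \emph{piece} $T^u$ extends from $u$ down to the next nodes that are in $U$ or are leaves of $T$; these nodes are the leaves of $T^u$. Every piece is a bush.

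Independently of $r$, choose for each node $z$ a leaf $l(z)\in L(z)$, distributed as the endpoint of a walk that starts at $z$ and repeatedly moves to a uniformly random child. The leaves $l(z)$ may depend on one another arbitrarily. Given $p$, define a vector $p^u$ on the leaves $z$ of $T^u$ by
\[
p^u_z=p_{l(z)}-p_{l(u)}\quad(u\ne root),\qquad p^{root}_z=p_{l(z)}.
\]
The cutting does not depend on $p$, and the maps $p\mapsto p^u$ are linear.

\begin{lemma}\label{lem:cut}
For any dictionary $G$, explanations of the vectors $p^u$ over $T^u\otimes G$ together form an explanation of $p$ over $T\otimes G$. In particular $\|p\|\le\sum_{u\in U}\|p^u\|$. Moreover,
\[
\Exp\Big[\sum_{u\in U}\|p^u\|\Big]\le(1+4/k)\|p\|.
\]
\end{lemma}
\begin{proof}
Regard each node of a piece as a node of $T$. Let $\ell$ be a leaf of $T$, let $u_0=root,u_1,\dots,u_t$ be its ancestors in $U$, and put $u_{t+1}=\ell$. Only the pieces $T^{u_i}$, $0\le i\le t$, contain ancestors of $\ell$, and $T^{u_i}$ contributes $p^{u_i}_{u_{i+1}}$ to $\ell$. These contributions telescope to $p_{l(\ell)}=p_\ell$.

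For the second claim, take an optimal assignment $(x_v)$ as in Lemma~\ref{lem:basic}(a). Let $y_z$ be the sum of $x_v$ over the path from $z$ to $l(z)$, excluding $z$. Thus $y_z=0$ if $z$ is a leaf of $T$. In the piece $T^u$, assign $x_z+y_z$ to each leaf $z$, and $x_v$ to each internal node $v\ne u$. Assign $-y_u$ to $u$ if $u\ne root$, and $x_{root}$ otherwise. This assignment is feasible for $p^u$. Each $x_v$ is used in exactly one piece, so
\[
\sum_{u\in U}\|p^u\|\le\|p\|+2\sum_{u\in U\setminus\{root\}}\|y_u\|.
\]
Let $u\neq root$ be internal, with $\deg(u)$ children. A node $j\ge1$ levels below $u$ is on the path to $l(u)$ with probability at most $2^{1-j}/\deg(u)$. Also $\Pr(u\in U)/\deg(u)\le1/k$, because either $\deg(u)>k$ or $\Pr(u\in U)=1/k$. Hence the expectation of the last sum is at most $\sum_v\|x_v\|\sum_{j\ge1}2^{1-j}/k=(2/k)\|p\|$.
\end{proof}

\subsection{Tame Dictionaries}
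We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{definition}
A dictionary in $X$ is \emph{$(\eta,C)$-tame} if there are finitely many subspaces $V_\beta\subseteq X$ and real numbers $\gamma_\beta$, of either sign, such that for all $p\in X$,
\[
\Big|\,\|p\|-\sum_\beta\gamma_\beta[p\notin V_\beta]\,\Big|\le\eta\|p\|
\qquad\text{and}\qquad
\sum_\beta|\gamma_\beta|\,[p\notin V_\beta]\le C\|p\|.
\]
\end{definition}

There is no bound on the number of subspaces, and the algorithm never computes them.

\begin{lemma}\label{lem:tame}\mbox{}
\begin{enumerate}
\item[(a)] A dictionary with at most $b$ atoms is $(0,b2^{2^b})$-tame.
\item[(b)] Let $W(p)=\sum_\alpha c_\alpha\|\pi_\alpha p\|_{D_\alpha}$ be a finite sum, where $c_\alpha\ge0$, the maps $\pi_\alpha$ are linear, and each $D_\alpha$ is $(\eta,C)$-tame. Suppose that $\theta\le1$ and $\big|W(p)-\|p\|_D\big|\le\theta\|p\|_D$ for all $p$. Then $D$ is $(\theta+2\eta,2C)$-tame.
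\item[(c)] For an $(\eta,C)$-tame dictionary in $X$, there are maps $\phi,\psi$ from $X$ to a real inner product space such that, for all $p$ and $q$, we have $|\phi(p)|^2\le2C\|p\|$, $|\psi(q)|^2\le2C\|q\|$, and
\[
\Big|\,\|p-q\|-\big(\|p\|+\|q\|-\langle\phi(p),\psi(q)\rangle\big)\Big|\le2\eta\big(\|p\|+\|q\|\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\|p\|=\sum_{t=0}^{b-1}[\|p\|>t]$. Let $\mathcal V_t$ be the family of subspaces spanned by at most $t$ atoms. By inclusion--exclusion,
\[
[\|p\|\le t]=\sum_{\emptyset\ne F\subseteq\mathcal V_t}(-1)^{|F|+1}\Big[p\in\bigcap F\Big].
\]
The coefficients sum to 1, so the identity remains true when ``$\le$'' and ``$\in$'' are replaced by ``$>$'' and ``$\notin$''. Altogether there are at most $b2^{2^b}$ terms, and each indicator $[p\notin\bigcap F]$ is at most $[p\ne0]\le\|p\|$.

(b) For each subspace $V_\beta$ of $D_\alpha$, use the subspace $\pi_\alpha^{-1}(V_\beta)$ with coefficient $c_\alpha\gamma_\beta$. The signed sum is within $\eta W(p)$ of $W(p)$, and the unsigned sum is at most $CW(p)$. Finally, $W(p)\le2\|p\|_D$.

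(c) Take orthonormal vectors $e_\beta$ and $e_{\beta,\kappa}$, where $\kappa$ ranges over the cosets of $V_\beta$. Put
\[
\phi(p)=\sum_{\beta:\,p\notin V_\beta}\sqrt{|\gamma_\beta|}\;\big(e_\beta+e_{\beta,\,p+V_\beta}\big),
\]
and define $\psi$ in the same way with an additional factor $\mathrm{sign}(\gamma_\beta)$ in each term. The bounds on the lengths are immediate. For any subspace $V$,
\[
[p\notin V]+[q\notin V]-[p-q\notin V]=[p\notin V]\,[q\notin V]\,\big(1+[p-q\in V]\big).
\]
So $h(p)=\sum_\beta\gamma_\beta[p\notin V_\beta]$ satisfies $h(p-q)=h(p)+h(q)-\langle\phi(p),\psi(q)\rangle$ exactly. Replacing $h$ by $\|\cdot\|$ causes an error of at most $\eta(\|p-q\|+\|p\|+\|q\|)\le2\eta(\|p\|+\|q\|)$.
\end{proof}

\subsection{Sampling the Subtrees of a Bush}\label{sec:sample}
Let $T$ be a bush whose root has $m$ children, with subtrees $B_1,\dots,B_m$. Let $G$ be a dictionary in $X$, and let $p$ be a vector to be explained over $T\otimes G$. Write $p_i$ for the restriction of $p$ to the leaves of $B_i$. To account for the cost at the root, add a one-node tree $B_0$ with $p_0=0$. For $f\in X$ define
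\[
g_i(f)=\|p_i-\ONE\otimes f\|_{B_i\otimes G},\qquad
\bar g(f)=\frac1{m+1}\sum_{i=0}^m g_i(f).
\]
Since $g_0(f)=\|f\|$, the best explanation that assigns $f$ to the root has size $(m+1)\bar g(f)$. Thus
\[
\rho:=\min_f\bar g(f)=\frac{\|p\|}{m+1}.
\]

A \emph{sample} is a sequence $I=(i_1,\dots,i_s)$ of pairwise independent, uniformly random elements of $\{0,\dots,m\}$. Put
\[
\hat g(f)=\frac1s\sum_{t=1}^s g_{i_t}(f),\qquad \hat\rho=\min_f\hat g(f).
\]

Minimizing $\hat g$ is itself an explanation problem. Take disjoint copies of $B_{i_1},\dots,B_{i_s}$, and let $Y$ be the space of vectors indexed by all their leaves. Let $Y'$ be $Y$ modulo the all-ones vector; concretely, subtract one fixed coordinate from all the others and drop it. The images in $Y'$ of the atoms of the $s$ trees form a dictionary $E_I$. It has at most $sk^k$ atoms, with coordinates in $\{0,\pm1\}$. Let $p_I$ be the image of $(p_{i_1},\dots,p_{i_s})$ in $Y'\otimes X$, and note that $p\mapsto p_I$ is linear.

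The kernel of the map $Y\otimes X\to Y'\otimes X$ is $\{\ONE\otimes f:f\in X\}$. Therefore an explanation of $p_I$ over $E_I\otimes G$ is the same thing as a vector $f$ together with explanations of the $s$ vectors $p_{i_t}-\ONE\otimes f$. So
\begin{equation}\label{eq:quotient}
\|p_I\|_{E_I\otimes G}=s\hat\rho,\quad\text{and an explanation of $p_I$ of size $c$ yields an $f$ with } s\hat g(f)\le c.
\end{equation}
The vector $f$ can be read off from the residual at any one leaf.

\begin{lemma}\label{lem:sample}
Let $0<\eta\le1/25$. Suppose that every $B_i\otimes G$ is $(\eta,C)$-tame and that $s\ge\tau C^2/\eta^2$. Then there is a random variable $Z$, with $\Exp[Z]\le10\eta\rho$, such that for every outcome of the sample,
\begin{equation}\label{eq:uniform}
\bar g(f)\le(1+5\eta)\,\hat g(f)+Z\qquad\text{for all }f\in X.
\end{equation}
Furthermore, $(1-15\eta)\rho\le\Exp[\hat\rho]\le\rho$.
\end{lemma}
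\begin{proof}
Let $f^*$ minimize $\bar g$. Put $q_i=p_i-\ONE\otimes f^*$, $a_i=\|q_i\|$, and $\hat a=\hat g(f^*)$. The average of the $a_i$ is $\rho$, and $\Exp[\hat a]=\rho$. Write $f=f^*+z$, so that $g_i(f)=\|q_i-\ONE\otimes z\|$. By Lemma~\ref{lem:basic}(b), $\|z\|=\|\ONE\otimes z\|\le g_i(f)+a_i$. Averaging over the sample gives
\begin{equation}\label{eq:z}
\|z\|\le\hat g(f)+\hat a.
\end{equation}

Apply Lemma~\ref{lem:tame}(c) once for each shape $\sigma$ that occurs among the $B_i$. This gives maps $\phi^\sigma,\psi^\sigma$, and we take the spaces for different shapes to be orthogonal. Put $\phi_i=\phi^{\sigma}(q_i)$, where $\sigma$ is the shape of $B_i$, and put $\Psi(z)=\sum_\sigma\psi^\sigma(\ONE\otimes z)$. Using Lemma~\ref{lem:basic}(b) again, we have $|\phi_i|^2\le2Ca_i$, $|\Psi(z)|^2\le2\tau C\|z\|$, and
\[
\big|g_i(f)-\big(a_i+\|z\|-\langle\phi_i,\Psi(z)\rangle\big)\big|\le2\eta(a_i+\|z\|).
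\]
Average this over all $i$, average it over the sample, and subtract. If $\bar\phi$ and $\hat\phi$ are the corresponding averages of the $\phi_i$, we get
\[
\bar g(f)-\hat g(f)\le\rho-\hat a+2\eta(\rho+\hat a)+4\eta\|z\|+\langle\hat\phi-\bar\phi,\Psi(z)\rangle.
\]
By the Cauchy--Schwarz and AM--GM inequalities,
\[
\langle\hat\phi-\bar\phi,\Psi(z)\rangle\le|\hat\phi-\bar\phi|\sqrt{2\tau C\|z\|}\le\eta\|z\|+\frac{\tau C}{2\eta}\,|\hat\phi-\bar\phi|^2.
\]
Substituting \eqref{eq:z} proves \eqref{eq:uniform} with
\[
Z=(1+2\eta)\rho-(1-7\eta)\hat a+\frac{\tau C}{2\eta}\,|\hat\phi-\bar\phi|^2,
\]
which does not depend on $f$. By pairwise independence,
\[
\Exp\big[|\hat\phi-\bar\phi|^2\big]\le\frac1s\cdot\frac1{m+1}\sum_{i=0}^m|\phi_i|^2\le\frac{2C\rho}s.
\]
Hence $\Exp[Z]\le9\eta\rho+\tau C^2\rho/(\eta s)\le10\eta\rho$.

Finally, $\Exp[\hat\rho]\le\Exp[\hat a]=\rho$. Applying \eqref{eq:uniform} to a minimizer of $\hat g$ gives $\rho\le(1+5\eta)\hat\rho+Z$. So $\Exp[\hat\rho]\ge\rho(1-10\eta)/(1+5\eta)\ge(1-15\eta)\rho$.
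\end{proof}

\subsection{Products of Trees Are Tame}
We now fix the parameters. Let $0<\eps\le1$ and $C(0,b,\eps)=b2^{2^b}$. For $d\ge1$ define
\begin{equation}\label{eq:param}
\begin{gathered}
\eta=\eps/25,\qquad k=\lceil4/\eta\rceil,\qquad
s=\big\lceil\tau\,C(d-1,bk^k,\eta)^2/\eta^2\big\rceil,\\
C(d,b,\eps)=2\,C(d-1,sbk^k,\eta).
\end{gathered}
\end{equation}
A dictionary in $\DD(d,b)$ has the form $T\otimes G$ with $G\in\DD(d-1,b)$. For any piece of $T$,
\begin{equation}\label{eq:classes}
B_i\otimes G\in\DD(d-1,bk^k)\qquad\text{and}\qquad E_I\otimes G\in\DD(d-1,sbk^k),
\end{equation}
because $B_i$ and $E_I$ can be absorbed into the bounded factor of $G$.

\begin{lemma}\label{lem:structure}
Every dictionary in $\DD(d,b)$ is $(\eps,C(d,b,\eps))$-tame.
\end{lemma}
\begin{proof}
We use induction on $d$, for all $b$ and $\eps$ at once. The case $d=0$ is Lemma~\ref{lem:tame}(a). For $d\ge1$, cut $T$ at random and then draw a sample $I$ in each piece. If the root of $T^u$ has $m_u$ children, put
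\[
W(p)=\Exp\Big[\sum_{u\in U}\frac{m_u+1}{s}\,\|(p^u)_I\|_{E_I\otimes G}\Big].
\]
By \eqref{eq:classes} and the induction hypothesis, Lemma~\ref{lem:sample} applies to each piece. Together with \eqref{eq:quotient}, it shows that for a fixed cutting the term for $u$ has expectation between $(1-15\eta)\|p^u\|$ and $\|p^u\|$. Lemma~\ref{lem:cut} now gives
\[
(1-15\eta)\|p\|\le W(p)\le(1+\eta)\|p\|.
\]
The random choices have finitely many outcomes, and their distribution does not depend on $p$. The maps $p\mapsto(p^u)_I$ are linear. By induction, each $E_I\otimes G$ is $(\eta,C(d-1,sbk^k,\eta))$-tame. So Lemma~\ref{lem:tame}(b) applies with $\theta=15\eta$, and $\theta+2\eta\le\eps$.
\end{proof}

\subsection{The Algorithm}
The input is a dictionary $D\in\DD(d,b)$, a vector $p$, and an accuracy $\eps$. Every recursive call uses fresh randomness.

\medskip\hrule\medskip
\noindent\textbf{Algorithm} \textsc{Explain}$(D,p,\eps)$
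\begin{enumerate}
\item If $d=0$, try all sets of atoms and return a smallest explanation.
\item Otherwise write $D=T\otimes G$, set $\eta,k,s$ as in \eqref{eq:param}, and cut $T$ at random.
\item For each piece $T^u$, let $q=p^u$ and, in the notation of Section~\ref{sec:sample}, do:
\begin{enumerate}
\item Draw a sample $I$ and call \textsc{Explain}$(E_I\otimes G,\,q_I,\,\eta)$. Obtain $f$ from the result as in \eqref{eq:quotient}.
\item For $i=1,\dots,m$, call \textsc{Explain}$(B_i\otimes G,\,q_i-\ONE\otimes f,\,\eta)$ and output the resulting terms.
\item Call \textsc{Explain}$(G,f,\eta)$ and output the resulting terms, attached to the node $u$.
\end{enumerate}
\end{enumerate}
\hrule\medskip

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $0<\eps\le1$, and let $A$ be a $d$-dimensional tree-ordered array with $N$ cells.
\begin{enumerate}
\item \textsc{Explain} always returns an explanation of $A$. Its expected size is at most $(1+\eps)OPT(A)$, and the algorithm performs $O(N)$ operations.
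\item A deterministic algorithm finds an explanation of size at most $(1+\eps)OPT(A)$ in $O(N^5)$ operations.
\end{enumerate}
The hidden constants depend only on $d$ and $\eps$.
\end{theorem}

An operation is an arithmetic operation, a comparison, or the choice of a uniformly random integer in a given range. We prove Part 1 here and Part 2 in Appendix~\ref{app:det}.

\begin{proof}
We prove the statement for all of $\DD(d,b)$, with constants depending on $b$ as well, by induction on $d$. The case $d=0$ is clear. For $d\ge1$, all recursive calls involve only $d-1$ trees, by \eqref{eq:classes}. Whatever $f$ is, Steps 3(b) and 3(c) together explain $p^u$. So the output explains $p$, by Lemma~\ref{lem:cut}.

Fix the cutting and one piece. By induction and \eqref{eq:quotient}, the vector $f$ of Step 3(a) satisfies $\Exp[\hat g(f)\mid I]\le(1+\eta)\hat\rho$. Lemma~\ref{lem:sample} applies, by Lemma~\ref{lem:structure}. Inequality \eqref{eq:uniform} holds for all vectors simultaneously, and so it holds for this $f$. Therefore
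\[
\Exp[\bar g(f)]\le(1+5\eta)(1+\eta)\rho+10\eta\rho\le(1+17\eta)\rho.
\]
Given $f$, Steps 3(b) and 3(c) output at most $(1+\eta)(m+1)\bar g(f)$ terms in expectation. Since $(m+1)\rho=\|p^u\|$, the piece contributes at most $(1+\eta)(1+17\eta)\|p^u\|$ terms in expectation. By Lemma~\ref{lem:cut}, the expected total is at most
\[
(1+\eta)^2(1+17\eta)\|p\|\le(1+21\eta)\|p\|\le(1+\eps)\|p\|.
\]

It remains to count operations. Let $T$ have $n$ leaves, and hence fewer than $2n$ edges. We find all the leaves $l(z)$ in $O(n)$ steps by choosing one random child of each internal node. The pieces partition the edges of $T$, so there are $\sum_u(m_u+2)\le4n$ recursive calls, each on $N/n$ cells. By induction they take $O(N)$ operations in total. Preparing the input of a call takes $O(N/n)$ operations. So does computing $f$, because an explanation can be evaluated by accumulating its weights down each tree in turn.
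\end{proof}

What about the lengths of the numbers? The recursion has depth $d$, with two successive rounds of calls at each level. The data are divided only in Step 1, which solves systems of bounded size with coefficients in $\{0,\pm1\}$; otherwise they are only added and subtracted. All numbers therefore have polynomially many bits, and the running time is polynomial in the bit model as well.

\section{Hardness of the Inexact Problem}\label{sec:inexact}
In \emph{inexact} \TT\ we are also given $\Delta$, and the total weight covering each cell must be within $\Delta$ of its entry. We use the theorem of Raz and Safra~\cite{RS}: for some $c_0>0$, it is NP-hard to approximate the optimum of a \textsc{Set Cover} instance of size $n$ within a factor $c_0\log n$. We use it in the equivalent form \textsc{Hitting Set}, which asks for the fewest elements that meet every set of a given family.

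\begin{theorem}\label{thm:inexact}
For some $c>0$, it is NP-hard to approximate inexact \TT\ on $N$ cells within a factor $c\log N$, even for trees of depth two, $\Delta=2$, and entries in $\{-2,0,2,3\}$.
\end{theorem}
\begin{proof}
Take a \textsc{Hitting Set} instance with optimum $h\ge1$. We first build a base matrix whose rows and columns come in groups. Each set $e=\{v_1,\dots,v_r\}$ has a row group $R_e=\{(e,0),\dots,(e,r)\}$. Each element $v$ has a column group $K_v=\{(v,0),(v,1)\}$. There is one more row group $R_*$ and one more column group $K_*$, each with the single member $*$. All entries are 0 except for two in each of the following pairs of groups. An entry $2$, $3$, or $-2$ forces the total weight on its cell to be $\ge0$, $\ge1$, or $\le0$, respectively.
\[
\begin{array}{c|c|c}
\text{pair}&\text{cell with a positive entry}&\text{cell with entry }-2\\\hline
(R_e,K_{v_t})&((e,t-1),(v_t,1)),\ \text{entry }2&((e,t),(v_t,0))\\
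(R_e,K_*)&((e,r),*),\ \text{entry }3&((e,0),*)\\
(R_*,K_v)&(*,(v,0)),\ \text{entry }2&(*,(v,1))
\end{array}
\]
Let $M$ be the number of base rows, plus the number of base columns, plus the number of all pairs $(R,K)$. The root of the row tree has $M$ children for each row group. Each such child has $M$ leaves for each row of its group. The column tree is built in the same way. Every cell inherits its entry from the base matrix. We claim that
\[
M^3h\le OPT\le M^3(h+1).
\]
Since $N$ is polynomial in the size of the instance, the claim implies the theorem.

For the upper bound, let $H$ be an optimal hitting set, and for each $e$ choose $t_e$ with $v_{t_e}\in H$. Put $x(e,t)=[t\ge t_e]$, $y(v,1)=[v\in H]$, and $\delta(R_e,K_{v_t})=-x(e,t)$. All other values of $x,y,\delta$ are 0. Give weight $x$ to each full row, weight $y$ to each full column, and weight $\delta$ to each product of a copy of a row group and a copy of a column group. This takes at most $M^3$ rectangles. For each $v\in H$, also give weight $-1$ to the $M^3$ products of a copy of $R_*$ and a copy of the column $(v,1)$. Every cell now has total weight in $[-1,2]$. The total is 0 where the entry is $-2$, is 0 or 1 where the entry is 2, and is 1 where the entry is 3. So the solution is feasible.

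For the lower bound, take an optimal solution. Choose a random copy of each group and, inside it, a random copy of each of its rows or columns. Call a rectangle \emph{small} if neither of its two nodes is a root and at least one is a leaf. Both nodes of a small rectangle are chosen with probability at most $M^{-3}$. Call the pair $(R,K)$ \emph{spoiled} if the solution contains a small rectangle both of whose nodes are chosen for $R$ and $K$. Fix a choice with at most $OPT/M^3$ spoiled pairs.

There are functions $x,y,\delta$ such that, in every unspoiled pair $(R,K)$, the chosen copy of the cell $(i,j)$ has total weight $x(i)+y(j)+\delta(R,K)$. Put $z_v=y(v,1)-y(v,0)$. Subtracting the two constraints of an unspoiled pair gives, for the three lines of the table,
\[
x(e,t)-x(e,t-1)\le z_{v_t},\qquad x(e,r)-x(e,0)\ge1,\qquad z_v\le0.
\]
If no pair involving $R_e$ is spoiled, the first two inequalities show that $z_v>0$ for some $v\in e$, and then $(R_*,K_v)$ is spoiled. So we get a hitting set by taking $v$ for each spoiled pair $(R_*,K_v)$, and any element of $e$ for each spoiled pair involving $R_e$. Hence $h\le OPT/M^3$.
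\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:main}, Part 2}\label{app:det}
The analysis used only the distribution of each individual leaf $l(z)$, the independence of these leaves from $r$, and the pairwise independence of the sample. We realize these on small probability spaces.

For each node $z$, partition $[0,1)$ into intervals, one for each leaf of $L(z)$, whose lengths are the probabilities that the walk from $z$ ends at those leaves. Pick a single uniform $\theta\in[0,1)$, and let $l(z)$ be the leaf whose interval contains $\theta$. If $T$ has $n$ leaves, all the endpoints together divide $[0,1)$ into at most $n^2$ parts. So there are at most $kn^2$ cuttings.

For the sample we use linear hashing without primes, as in Dietzfelbinger~\cite{Di}. Let $Q=(m+1)\,s!$, choose $\lambda$ and $\mu$ independently and uniformly modulo $Q$, and put
\[
i_t=\Big\lfloor\frac{(\lambda+t\mu)\bmod Q}{s!}\Big\rfloor\qquad(1\le t\le s).
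\]
For $t<t'$, the residue $\lambda+t\mu$ is uniform and independent of $\mu$. Given this residue, $\lambda+t'\mu$ is uniform on one congruence class modulo $t'-t$. Since $t'-t$ divides $s!$, that class has equally many members in each of the $m+1$ blocks of $s!$ consecutive residues. Thus $i_t$ and $i_{t'}$ are independent and uniform, and there are only $O(m^2)$ samples.

The deterministic algorithm tries every cutting and, in each piece, every sample, making deterministic recursive calls. It keeps the smallest output for each piece and then the best cutting. The size of the result is at most the expectation bounded in the proof of Part 1. There are $O(n^2)\cdot\sum_uO(m_u^3)=O(n^5)$ recursive calls, each on $N/n$ cells. By induction the total number of operations is $O(N^5)$. \qed

\section{NP-hardness of \TT}
This result is stated in \cite{KKMR}, with a sketch of a reduction from \textsc{Directed Hamiltonian Path}. That sketch infers a Hamiltonian path from $|V|-1$ arcs $(u,v)$ with $x_v-x_u=1$, but such arcs could instead form a star. The same matrix gives a valid reduction from unweighted \textsc{Max Cut}, which is NP-hard~\cite{GJS}. We include it for completeness.

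\begin{theorem}
\TT\ is NP-hard, even for two stars. It has no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Let $(V,E)$ be a graph whose maximum cut has $c$ edges, and put $M=(20|V||E|)^2$. Replace each edge by two opposite arcs. Create $M$ rows for each vertex and $M$ columns for each arc. The $M\times M$ block for vertex $z$ and arc $(u,v)$ is all 0 if $z=u$, is all 1 if $z=v$, and otherwise has $(i,j)$ entry $ij$.

Let $S$ be the largest number of cells that can be \emph{satisfied}, that is, made equal to $x_{\rm row}+y_{\rm column}$, by a choice of $x$ and $y$. Every unsatisfied cell needs its own $1\times1$ rectangle, and there are fewer than $0.1M^2$ rows and columns. So $N-S\le OPT\le N-S+0.1M^2$.

Let $x\in\{0,1\}^V$ describe a maximum cut, and put $y=-x_u$ on the columns of the arc $(u,v)$. This shows that $S\ge M^2(2|E|+c)$.

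Conversely, fix any $x$ and $y$, and pick one random row for each vertex and one random column for each arc. The two picked cells in the constant blocks of $(u,v)$ can both be satisfied only if $x_v-x_u=1$. This holds for at most one arc of each edge, and every such edge is cut by the parity of $\lfloor x\rfloor$. By averaging, at most $M^2(2|E|+c)$ cells of the constant blocks are satisfied. In any other block, at most $3M^{3/2}$ of the equations $x_i+y_j=ij$ hold \cite[Appendix B]{KKMR}. These blocks contribute at most $6|V||E|M^{3/2}=0.3M^2$ in total.

Hence $2|E|+c$ is the integer nearest to $(N-OPT)/M^2$. Finally, $OPT\le N$, so an approximation scheme run with $\eps<1/N$ finds the optimum.
\end{proof}

\end{document}
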